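\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\De}{\Delta}
\newcommand{\Hl}{H^{\mathrm{lf}}}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title[Schwarz maps of Abel--Jacobi type]
{Schwarz maps of Abel--Jacobi type for the hypergeometric systems $E_2$ and $E(3,6)$}
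\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming that none of the six exponents is an integer, we determine all parameters for which the Schwarz map of Appell's system $E_2$, or of the system $E(3,6)$, is given by abelian integrals on a family of curves. For $E(3,6)$ with exponents congruent to $1/3$ we write the curves down. The Schwarz map is a period map of curves of genus $13$, and on a stratum of dimension three it is an Abel--Jacobi map of curves of genus $4$. The genus $2$ example of Matsumoto, Sasaki, Terasoma and Yoshida is a limit of the latter.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Matsumoto, Sasaki, Terasoma and Yoshida \cite[Theorem 4.1]{MSTY} discovered that the Schwarz map of Appell's reducible system $E_2(\frac43,\frac23,\frac23,\frac43,\frac43)$ is the universal Abel--Jacobi map of a one-parameter family of curves of genus $2$. Its image and its inverse were described by theta functions in \cite{MT}. The same was done in \cite{MOT} for $E_2(\frac12,\frac14,\frac14,\frac12,\frac12)$, with Prym surfaces in place of Jacobians. These works rest on the condition $a=c=c'$, under which the double integrals solving $E_2(a,b,b',c,c')$ collapse to single integrals \cite[Theorem 2.4]{MSTY}. The first example comes from the system $E(3,6)$ with exponents congruent to $1/3$, restricted to a stratum of codimension two. It was put forward in \cite[\S4.1]{MSTY} as a first step towards that system.

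We answer two questions raised by the example: for which parameters does the phenomenon occur, and what does it become away from the stratum?

Say that a Schwarz map is of \emph{Abel--Jacobi type} if its homogeneous coordinates are integrals of algebraic $1$-forms on a family of curves, along cycles or between algebraic sections (\S\ref{ss:abel}). Put
$$\theta=(b,\ c-b,\ b',\ c'-b',\ -a,\ a-c-c'),$$
and assume, as in \cite[\S3]{MSTY}, that no $\theta_j$ is an integer. Write $\fr{\ }$ for the fractional part. Theorem \ref{th:E2} states that the Schwarz map of $E_2$ is of Abel--Jacobi type exactly when $\theta$ is rational and one of two conditions holds. Either $c-a$ and $c'-a$ are integers on the same side of $1/2$; or, for every $k$ prime to the denominator of $\theta$ with $\sum_j\fr{k\theta_j}=3$, one of the numbers
$$\fr{k\theta_3}+\fr{k\theta_4}+\fr{k\theta_6},\qquad \fr{k\theta_1}+\fr{k\theta_2}+\fr{k\theta_6}$$
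lies outside $[1,2]$. The theorem covers reducible and irreducible systems alike. Reducibility turns out to be neither necessary nor sufficient, and the answer can change when a parameter is shifted by an integer. For $E(3,6)$ the condition is that $\sum_j\fr{k\theta_j}$ never equals $3$ (Theorem \ref{th:E36}).

In \S\ref{sec:curves} we construct the curves for a two-parameter family of systems $E(3,6)$ which contains the case of exponents $1/3$. In that case the Schwarz map on the full four-dimensional configuration space is a period map of curves of genus $13$. On the stratum with one triple point it is an Abel--Jacobi map of curves of genus $4$, and the theorem of \cite{MSTY} is recovered as a limit (Theorem \ref{th:explicit}).

Several ideas are borrowed. The construction of \S\ref{ss:net} is a twisted form of the classical relation between conic bundles and Prym varieties \cite{Bea}. Proposition \ref{prop:test} combines van Geemen's half twist \cite{vG} with a variant of Andr\'e's proof of the normality theorem \cite{An}. In \S\ref{sec:monod} we use the circuit matrices of \cite{MSTY}.

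We do not treat integral $\theta_j$. The criterion is a finite test for each $\theta$, and we have not converted it into a list. In general its curves come from an existence theorem (Fact \ref{fact:motive}) and are not explicit.

\section{Some generalities on the systems and on abelian integrals}

\subsection{The systems $E_2$ and $E(3,6)$}
Both systems are attached to six lines $\ell_j=\{l_j=0\}$ in $\P^2$ and to complex exponents $\theta_1,\dots,\theta_6$ with integral sum. We write $U$ for the complement of the lines. The homology and cohomology of $U$ and of its partial compactifications are always twisted by the integrand, as in \cite{AK}. Throughout the paper,
\begin{equation}\label{eq:nonint}
\theta_1,\dots,\theta_6\notin\Z .
\end{equation}

Appell's system $E_2(a,b,b',c,c')$ is generated by the operators
$$D(c-1+D)-x(a+D+D')(b+D),$$
$$D'(c'-1+D')-y(a+D+D')(b'+D'),$$
where $D=x\partial_x$ and $D'=y\partial_y$. It has rank $4$ on
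$$X=\{(x,y)\in\C^2\mid xy(x-1)(y-1)(x+y-1)\neq0\}.$$
Its integrand is $\omega=\psi\,dt_1\wedge dt_2$, with
$$\psi=t_1^{b-1}(1-t_1)^{c-b-1}t_2^{b'-1}(1-t_2)^{c'-b'-1}f^{-a},\qquad f=1-t_1x-t_2y.$$
The lines $\ell_1,\dots,\ell_6$ are $t_1=0$, $t_1=1$, $t_2=0$, $t_2=1$, $f=0$ and the line at infinity, and $\theta$ is as in the Introduction. There are two triple points, $P_1=\ell_3\cap\ell_4\cap\ell_6$ and $P_2=\ell_1\cap\ell_2\cap\ell_6$. We set
$$e_1=c-a=-(\theta_3+\theta_4+\theta_6),\qquad e_2=c'-a=-(\theta_1+\theta_2+\theta_6).$$
The system is reducible exactly when $e_1$ or $e_2$ is an integer \cite{Bod}.

The system $E(3,6;\theta)$, with $\sum\theta_j=3$, lives on the configuration space $X=X(3,6)$ of six lines in general position. We use the chart of \cite[\S4.1]{MSTY}, in which four of the lines are fixed. The integrand is $\omega=\prod_jl_j^{\theta_j-1}\,\Omega$, where $\Omega$ is the contraction of the volume form of $\C^3$ with the Euler field.

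\begin{fact}[\cite{GKZ}, \cite{MSTaY}]\label{fact:36}
Under \eqref{eq:nonint}, integration of $\omega$ is an isomorphism from $H_2(U)$ onto the $6$-dimensional solution space of $E(3,6;\theta)$, and the monodromy is irreducible. The local monodromy around a divisor on which $\ell_i,\ell_j,\ell_k$ become concurrent has the eigenvalue $e^{2\pi\sqrt{-1}(\theta_i+\theta_j+\theta_k)}$.
\end{fact}

If $\theta$ is rational, let $d$ be its least common denominator. For $k\in(\Z/d\Z)^\times$ put $\sigma(k)=\sum_j\fr{k\theta_j}$, and in the case of $E_2$ put
$$\sigma_1(k)=\fr{k\theta_3}+\fr{k\theta_4}+\fr{k\theta_6},\qquad
\sigma_2(k)=\fr{k\theta_1}+\fr{k\theta_2}+\fr{k\theta_6}.$$
Replacing $k$ by $-k$ changes $\sigma$ into $6-\sigma$ and $\sigma_i$ into $3-\sigma_i$.

\subsection{Abelian integrals}\label{ss:abel}
A \emph{family of curves} over $X$ is a smooth morphism $\cC\to X'$ whose fibres are affine curves, together with a subvariety $\cD\subset\cC$ finite and \'etale over $X'$. Here $X'$ is a non-empty Zariski open subset of $X$, which we shrink freely. The fibres may be disconnected, so families over finite coverings of $X'$ are included. An \emph{abelian integral} is a germ of a function $x\mapsto\int_\gamma\eta$, where $\eta$ is a regular relative $1$-form on $\cC$ and $\gamma\in H_1(\cC_x,\cD_x;\C)$ is locally constant. Periods, Abel--Jacobi integrals of divisors, and their products with algebraic functions are examples. The Schwarz map of a system is of \emph{Abel--Jacobi type} if all its local solutions near some point are abelian integrals.

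By a \emph{variation} we mean an admissible graded-polarizable variation of rational mixed Hodge structure which contains a lattice; see \cite{SZ}, \cite{PS}. The groups $H^1(\cC_x,\cD_x;\Q)$ form a variation with Hodge types in $\{0,1\}^2$ and with quasi-unipotent local monodromies. A complex local system is of \emph{curve type} if, on some $X'$, it is a subquotient of the complexification of such a variation. This property passes to direct sums and subquotients.

\begin{lemma}\label{lem:RH}
Let $\cS$ be the local system of solutions of a system on $X$. If the Schwarz map is of Abel--Jacobi type, then the dual $\cS^*$ is of curve type. The converse holds if $\cS$ consists of the periods of an algebraic section $\omega$ of a regular singular connection with local system $\cS^*$.
\end{lemma}

\begin{proof}
Suppose that the members of a basis of solutions are abelian integrals. After taking a disjoint union of families, they are integrals of a single form $\eta$. So $\cS$ lies in the image of $H_1(\cC_x,\cD_x;\C)$ under integration of $\eta$, and $\cS^*$ is of curve type.

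Conversely, let $\cS^*\simeq\cN_1/\cN_2$ with $\cN_2\subset\cN_1\subset H^1(\cC_x,\cD_x;\C)$. By the Riemann--Hilbert correspondence \cite{D1}, the $\cN_i$ come from algebraic subbundles of the de Rham bundle, and the isomorphism is algebraic. Lift $\omega$ to a rational section of the bundle of $\cN_1$. As the curves are affine, this section is the class of a relative $1$-form $\eta$. Every linear form on a fibre of $\cS^*$ lifts to a class $\gamma\in H_1(\cC_x,\cD_x;\C)$, and the corresponding solution is $\int_\gamma\eta$.
\end{proof}

\begin{fact}[\cite{Ber}; the pure case is {\cite[4.4.3]{D2}}]\label{fact:motive}
A variation with Hodge types in $\{-1,0\}^2$ on a smooth connected complex variety is the rational Hodge realization of a $1$-motive over that variety.
\end{fact}

It follows that \emph{the complexification of a variation with types in $\{0,1\}^2$ is of curve type}. Indeed, over the algebraic closure of $\C(X)$ its dual comes from a $1$-motive $[\Z^r\to G]$, given by points $g_1,\dots,g_r$ of a semi-abelian variety $G$. By the Lefschetz theorem there is a map from a smooth affine curve to $G$ which is surjective on $H_1$. For each $i$ take also a connected smooth affine curve mapping to $G$, with two marked points sent to $0$ and $g_i$. The relative homology of the disjoint union of these curves surjects onto the realization of the $1$-motive. The curves spread out over a finite covering of some $X'$.

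\subsection{A test by Hodge types}
Let $\cL$ be a variation on $X'$ with an action of $K=\Q(\zeta_d)$. Write $\cL_\C=\bigoplus_k\cL_k$, where $k\in(\Z/d\Z)^\times$ and $\zeta_d$ acts on $\cL_k$ by $e^{2\pi\sqrt{-1}k/d}$. Deligne's bigrading $I^{p,q}$ of a fibre respects this decomposition. Put
$$B_+=\{1,2\}\times\{0,1\},\qquad B_-=\{0,1\}\times\{1,2\}.$$

\begin{proposition}\label{prop:test}
\begin{enumerate}
\item Suppose that $d\ge3$ and that, for each $k$, the Hodge types of $\cL_k$ lie all in $B_+$ or all in $B_-$. Then $\cL_1$ is of curve type.
\item Suppose that $\cL_1$ is of curve type, and let $x$ be a general point. If a vector of $I^{p,q}(\cL_{k,x})$ generates $\cL_{k,x}$ under the monodromy, then every Hodge type $(p',q')$ of $\cL_k$ satisfies $|p'-p|\le1$ and $|q'-q|\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Complex conjugation exchanges $\cL_k$ with $\cL_{-k}$, and $B_+$ with $B_-$. So we can choose signs $\varepsilon(k)=-\varepsilon(-k)$ such that the types of $\cL_k$ lie in $B_{\varepsilon(k)}$. These signs form a CM type of $K$. Let $J$ be the first rational homology of an abelian variety with multiplication by $K$, such that $J_k$ has type $(-1,0)$ if $\varepsilon(k)=+$ and $(0,-1)$ otherwise. Then $\cL\otimes_KJ$ is a variation with types in $\{0,1\}^2$, and its local system is that of $\cL$.

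(2) For a variation $\cM$, let $\cA(\cM)\subset\End(\cM_x)$ be the $\Q$-span of the monodromy group. We claim that $\cA=\cA(\cM)$ is a mixed Hodge substructure.

Consider the variation $\cN=\mathrm{Hom}(\cM_x,\cM)$, with $\cM_x$ constant. Its fibre at $x$ is $\End(\cM_x)$, and $\cA$ is the smallest monodromy invariant subspace containing the identity. The monodromy preserves a lattice in $\cA$, so it acts on the line $\det\cA\subset\bigwedge^{\dim\cA}\cN_x$ by a character with values $\pm1$. By the theorem of the fixed part \cite{SZ}, the eigenspace of this character is a mixed Hodge substructure. Hence it is stable under any element $g$ of the Mumford--Tate group of $\cN_x$. Thus the line $\det(g\cA_\C)$ is monodromy invariant, and so is $g\cA_\C$. Since $g$ fixes the identity, $g\cA_\C$ contains $\cA_\C$. So $g\cA_\C=\cA_\C$, which proves the claim.

Now let $\cL_1$ be a subquotient of $\cM_\C$, where $\cM$ has types in $\{0,1\}^2$. An element of $\Q[\pi_1(X',x)]$ which kills $\cM_x$ kills $\cL_{1,x}=\cL_x\otimes_K\C$, and therefore kills $\cL_x$. So the first of the two projections
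$$\cA(\cM)\longleftarrow\cA(\cM\oplus\cL)\longrightarrow\cA(\cL)$$
is bijective. The second is surjective, and both are morphisms of mixed Hodge structures. Hence the types of $\cA(\cL)$ occur in $\End(\cM_x)$, that is, they lie in $\{-1,0,1\}^2$. The assertion follows by applying $\cA(\cL)_\C$ to the given vector.
\end{proof}

\section{Solutions of $E(3,6)$ expressed as integrals on curves}\label{sec:curves}

In this section $\alpha_1,\alpha_2,\alpha_3$ are rational numbers in $(0,1)$ with sum $2$, and
\begin{equation}\label{eq:paired}
\theta=(2-\alpha_1,\ 1-\alpha_1,\ 1-\alpha_2,\ 1-\alpha_2,\ 1-\alpha_3,\ 1-\alpha_3).
\end{equation}
The choice $\alpha_i=2/3$ gives $\theta=(\frac43,\frac13,\dots,\frac13)$. With $Q_i=l_{2i-1}l_{2i}$ we have
$$\omega=l_1\,Q_1^{-\alpha_1}Q_2^{-\alpha_2}Q_3^{-\alpha_3}\,\Omega .$$
Let $\Lambda$ be the line $z_1+z_2+z_3=0$ in $\P^2$ with the three points $z_i=0$ removed, and put
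$$\beta=z_1^{-\alpha_1}z_2^{-\alpha_2}z_3^{-\alpha_3}(z_1dz_2-z_2dz_1).$$
The twisted homology of $\Lambda$ is spanned by one cycle $\pi$, the regularized segment from $z_1=0$ to $z_2=0$. The integral $\int_\pi\beta$ is a non-zero multiple of $B(1-\alpha_1,1-\alpha_2)$, so it is not zero.

We shall use the transfer $h^!$ of twisted cycles under a finite map $h$. It is adjoint to the trace $h_*$ of forms.

\subsection{Six lines in general position}\label{ss:net}
Consider the net of conics $Q_A=\sum A_iQ_i$, $A\in\P^2$. Let $Z$ be the cubic curve $\det Q_A=0$. For $A\in Z$ write $Q_A=\lambda\lambda'$ with linear forms $\lambda,\lambda'$. Let $\widetilde Z$ be the curve of pairs $(A,\{\lambda=0\})$.

\begin{fact}[{\cite[\S3.2]{Dol}}]
For a general net of conics, $Z$ is smooth and $\widetilde Z\to Z$ is a connected unramified double covering.
\end{fact}

A general net is spanned by three line pairs, so this applies on a Zariski open subset of $X(3,6)$. A pencil spanned by two of the $Q_i$ has three distinct singular members. Hence $Z$ meets the triangle $A_1A_2A_3=0$ in the three vertices and in one more point on each side, and it is transversal to each side.

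Define a vector $v\in\C^3$ by $l(v)=\det(\lambda,\lambda',l)$ for all linear forms $l$. It depends only on $A$ and the line $\{\lambda=0\}$, and is homogeneous of degree one in $A$. The adjugate of the symmetric matrix of $Q_A$ is $-\frac14v\,{}^tv$, so $\partial(\det Q_A)/\partial A_i=-\frac14Q_i(v)$. Therefore
$$A\times dA=\big(Q_1(v),Q_2(v),Q_3(v)\big)\,\varpi$$
defines a nowhere vanishing holomorphic $1$-form $\varpi$ on $Z$. Put
$$\eta=l_1(v)\,A_1^{\alpha_1-1}A_2^{\alpha_2-1}A_3^{\alpha_3-1}\,\varpi .$$
Let $C$ be the smooth compact cyclic covering of $\widetilde Z$ on which $A_3^{-2}\prod A_i^{\alpha_i}$ becomes single-valued. The exponents of $\prod A_i^{\alpha_i-1}$ at the six points above are $-\alpha_i$ and $\alpha_i-1$, all greater than $-1$. So $\eta$ is a holomorphic $1$-form on $C$. It is not zero, because $l_1(v)\ne0$ for $Q_A=Q_2$.

Let $\widetilde Z^\circ$ be the part of $\widetilde Z$ where $A_1A_2A_3\neq0$. Consider the surface
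$$W=\{(A,\{\lambda=0\},u)\in\widetilde Z^\circ\times U\mid\lambda(u)=0\},$$
with its projection $g:W\to U$. The $Q_i$ have no common zero, so they cut out a base point free pencil on each line $\lambda=0$. Hence $z_i=A_iQ_i(u)$ defines a finite map $h:W\to\widetilde Z^\circ\times\Lambda$ of degree $2$, and $\prod Q_i^{-\alpha_i}=\prod A_i^{\alpha_i}\prod z_i^{-\alpha_i}$ on $W$.

\begin{lemma}\label{lem:trace}
We have $h_*g^*\omega=\eta\wedge\beta$.
\end{lemma}

\begin{proof}
Let $\tau$ be a local parameter on $\widetilde Z^\circ$. Choose $A,\lambda,\lambda'$ holomorphic in $\tau$, and denote derivatives by a dot. At a given $\tau$, choose linear coordinates $(\lambda,\xi,\zeta)$ of determinant $1$ such that, on the line $\lambda=0$,
$$Q_i=a_i\xi^2+b_i\zeta^2,\qquad\lambda'=p\xi+r\zeta,\qquad l_1=p'\xi+r'\zeta .$$
The covering involution of $h$ is then $\zeta\mapsto-\zeta$. We have $l_1(v)=pr'-rp'$ and $Q_i(v)=a_ir^2+b_ip^2$. Differentiating the equation $\lambda(u)=0$ of $W$ gives $\lambda(du)=-\dot\lambda(u)d\tau$, whence
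$$g^*\Omega=\dot\lambda(u)\,d\tau\wedge(\xi d\zeta-\zeta d\xi).$$

Differentiating $Q_A=\lambda\lambda'$ gives $\sum\dot A_iQ_i=\dot\lambda\lambda'$ on the line. The left side has no term in $\xi\zeta$, so $\dot\lambda=\kappa(p\xi-r\zeta)$ there for some $\kappa$. With $\mathbf a=(a_i)$ and $\mathbf b=(b_i)$, we get $\dot A\cdot\mathbf a=\kappa p^2$ and $\dot A\cdot\mathbf b=-\kappa r^2$. The vectors $\mathbf a,\mathbf b$ are independent and orthogonal to $A$, so $\mathbf a\times\mathbf b=\delta A$ with $\delta\ne0$. Then
$$\delta A\times\dot A=(\dot A\cdot\mathbf a)\mathbf b-(\dot A\cdot\mathbf b)\mathbf a=\kappa(p^2\mathbf b+r^2\mathbf a),$$
that is, $\varpi=(\kappa/\delta)d\tau$.

The form $\xi d\zeta-\zeta d\xi$ is odd under the involution. So only the term in $\xi\zeta$ of $l_1\dot\lambda$ contributes to the trace, and its coefficient is $\kappa\,l_1(v)$. Finally,
$$2\delta A_3\,\xi\zeta(\xi d\zeta-\zeta d\xi)=Q_1dQ_2-Q_2dQ_1=\frac{z_1dz_2-z_2dz_1}{A_1A_2}$$
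modulo $d\tau$. The sum over the two sheets is therefore
$$2\kappa\,l_1(v)\prod Q_i^{-\alpha_i}\,d\tau\wedge\frac{z_1dz_2-z_2dz_1}{2\delta A_1A_2A_3}=\eta\wedge\beta.\qedhere$$
\end{proof}

\begin{proposition}\label{prop:X4}
On a Zariski open subset of $X(3,6)$, the solutions of $E(3,6;\theta)$ are exactly the periods $\int_\gamma\eta$, $\gamma\in H_1(C,\C)$.
\end{proposition}

\begin{proof}
A cycle on $C$ can be moved off the triangle, and then defines a twisted cycle $\gamma$ on $\widetilde Z^\circ$. By Lemma \ref{lem:trace}, the integral of $\omega$ over the twisted cycle $g_*h^!(\gamma\times\pi)$ of $U$ is $\int_\pi\beta\cdot\int_\gamma\eta$. So the periods of $\eta$ are solutions. They form a monodromy invariant subspace, which is not zero since $\eta$ is a non-zero holomorphic form. By Fact \ref{fact:36} it is the whole solution space.
\end{proof}

\subsection{One triple point}\label{ss:X3}
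Let $X_3$ be the stratum on which $\ell_1,\ell_3,\ell_5$ meet at a point $P$ and there is no other triple point. Let $Y$ be the blow-up of $\P^2$ at $P$, let $E$ be the exceptional curve with the three lines removed, and put $U^+=U\cup E$. Since $l_1(P)=0$ and $\sum\alpha_i=2$, the form $\omega$ extends holomorphically across $E$. It is square integrable. By the restriction of $E(3,6;\theta)$ to $X_3$ we mean the system whose solutions are the integrals of $\omega$ over $\Hl_2(U)=H_2(U^+,E)$.

Choose affine coordinates $(s,q)$ with $l_{2i-1}=s-s_i$ and $l_{2i}=q-n_i(s)$. For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, put $m_i=n_j-n_k$. There is a unique M\"obius transformation sending each $s_i$ to the zero of $m_i$. For a general configuration it has two fixed points, which we place at $0$ and $\infty$. It is then $s\mapsto\rho s$. Since $\sum m_i=0$, after a change of $q$ we have
$$m_i=c_i(s-\rho s_i),\qquad c_i=s_j-s_k,\qquad n_i=s_is+\rho s_js_k .$$
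Thus $(s_1:s_2:s_3)$ and $\rho$ are local coordinates on $X_3$. Let $C'$ be the smooth compact curve defined by
$$w=\prod_{i=1}^3\Big(\frac{s-\rho s_i}{s-s_i}\Big)^{\alpha_i},\qquad\text{and put}\qquad
\eta'=\frac{w\,(s-s_1)\,ds}{\prod_i(s-\rho s_i)} .$$
The form $\eta'$ is holomorphic on $C'$. The curve carries the two points
$$p_0:(s,w)=(0,\rho^2),\qquad p_\infty:(s,w)=(\infty,1).$$
Let $o$ be a point over $s_1$, and put
$$\nu=\int_o^{p_0}\eta'+\int_o^{p_\infty}\eta' .$$

\begin{proposition}\label{prop:X3}
Up to the common factor $\prod c_i^{\alpha_i-1}$, the solutions on $X_3$ are spanned by $\nu$ and the periods of $\eta'$.
\end{proposition}

\begin{proof}
Put $A_i=m_i/(s-s_i)$ and $z_i=A_iQ_i=m_i(q-n_i)$, so that $\sum z_i=0$. Modulo $ds$ we have $z_1dz_2-z_2dz_1=-m_1m_2m_3\,dq$. Hence
\begin{equation}\label{eq:split}
\omega=-\prod c_i^{\alpha_i-1}\cdot\eta'\wedge\beta .
\end{equation}
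This is essentially the change of variables of \cite[Appendix A]{MSTY}. The map $(s,z)$ identifies $U^+$, minus the three fibres $s=\rho s_i$, with $(\P^1\setminus\{s_i,\rho s_i\}_i)\times\Lambda$. Each removed fibre is a copy of $\C^*$ with non-trivial monodromy, so it has no twisted homology. By the K\"unneth formula, the integrals over $H_2(U^+)$ give exactly the periods of $\eta'$. Since $H_1(E)$ has dimension one, it remains to find a class in $H_2(U^+,E)$ which has non-zero boundary and gives $\nu$.

The conics $Q_i$ define a morphism $Q=(Q_1:Q_2:Q_3):Y\to\P^2$. It is finite of degree $3$, because the class of conics through $P$ is ample on $Y$ and has self-intersection $3$. The inverse image of the torus $y_1y_2y_3\neq0$ is $U^+$. The trace $Q_*\omega$ is holomorphic on the torus and square integrable. So it has the form $G(y)\prod y_i^{-\alpha_i}\,\Omega$ with $G$ a homogeneous polynomial. As the degree of $G$ must be $-1$, we get
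$$Q_*\omega=0 .$$

A direct expansion gives
$$\sum c_iQ_i=(1-\rho)(s_1-s_2)(s_1-s_3)(s_2-s_3)\,s .$$
So the inverse image in $U^+$ of the line $\sum c_iy_i=0$ is $F_0\cup F_\infty\cup E$, where $F_0$ and $F_\infty$ are the fibres $s=0$ and $s=\infty$. Identify this line with $\Lambda$ by $z_i=c_iy_i$. Each of the three components maps isomorphically onto it. Let $\pi_0,\pi_\infty,\pi_E$ be the three inverse images of $\pi$.

Let $\gamma$ be the twisted chain defining $\nu$, regularized at $s_1$, and put $\Theta=\gamma\times\pi$. The twist on the torus is given by $y_3^2\prod y_i^{-\alpha_i}$, which pulls back to
$$\prod c_i^{\alpha_i}\cdot wA_3^{-2}\cdot z_3^2\prod z_i^{-\alpha_i}.$$
At both $p_0$ and $p_\infty$, the vector $(A_i)$ is proportional to $(c_i)$ and $wA_3^{-2}=c_3^{-2}$. Therefore $\partial\Theta=\pi_0+\pi_\infty$, for a suitable normalization of $\pi$. It follows that $\partial\,Q^!Q_*\Theta=2(\pi_0+\pi_\infty+\pi_E)$. Hence
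$$\Theta'=\Theta-\tfrac12Q^!Q_*\Theta$$
has boundary $-\pi_E\ne0$, and comes from a class in $H_2(U^+,E)$. Since $Q_*\omega=0$, we have $\int_{\Theta'}\omega=\int_\Theta\omega$. By \eqref{eq:split}, this is a non-zero constant multiple of $\prod c_i^{\alpha_i-1}\cdot\nu$.
\end{proof}

\section{Monodromy and Hodge types}\label{sec:monod}

\subsection{Twisted cohomology groups}
We first consider $E_2$. Blow up $P_1$ and $P_2$. Let $E_i$ denote, in this section only, the exceptional curve over $P_i$ with the three lines removed; it is given by $t_i=\infty$. The twist extends across $E_i$ exactly when $i$ belongs to
$$R=\{i\mid e_i\in\Z\}.$$
For $I\subset R$ put
$$E_I=\bigcup_{i\in I}E_i,\qquad U_I=U\cup E_I,\qquad\cH_I=H^2(U_I,E_I).$$
Thus $\cH_\emptyset=H^2(U)$ and $\cH_R=H^2_c(U)$. For $i\in R$ the group $N_i=H^1(E_i)=H^1_c(E_i)$ has dimension one, and $E_i$ has no other cohomology.

The boundary of $U_R$ has normal crossings, with non-trivial monodromy around each component. So $H^*_c(U_R)=H^*(U_R)$, and we put $V=H^2(U_R)$. The line $\ell_5$ contains no triple point and $\theta_5\notin\Z$. Hence $H^j(U)=0$ for $j\neq2$ by \cite{CDO}, and $\dim H^2(U)=4$. The Gysin sequence gives $H^1(U_I)=0$, and then duality gives $H^3(U_R)=0$.

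The Gysin sequence and the sequence of the pair now give a filtration $W_1\subset W_2\subset\cH_I$ with successive quotients
\begin{equation}\label{eq:graded}
\bigoplus_{i\in I}N_i,\qquad V,\qquad\bigoplus_{i\in R\setminus I}N_i(-1).
\end{equation}
Here $W_2=H^2(U_R,E_I)$ is a quotient of $H^2_c(U)$, and $\cH_I/W_1=H^2(U_I)$ is a subspace of $H^2(U)$. We have $\dim V=4-|R|$. Let $T$ be the last non-zero term of \eqref{eq:graded}.

For $E(3,6)$ we put $R=I=\emptyset$ and $\cH_I=V=T=H^2(U)$. In that case Lemma \ref{lem:generate} and Proposition \ref{prop:period} below follow from Fact \ref{fact:36}.

\subsection{Invariant subspaces}
Put $\mu_j=e^{2\pi\sqrt{-1}\theta_j}$ and $\mu_{ij\cdots}=\mu_i\mu_j\cdots$. By \eqref{eq:nonint}, none of $\mu_1,\dots,\mu_5,\mu_{12345}$ is $1$. Also $1\in R$ means $\mu_{125}=1$, and $2\in R$ means $\mu_{345}=1$.

\begin{fact}[{\cite[Theorem 3.10, Corollary 3.12]{MSTY}}]\label{fact:circuit}
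The space $\Hl_2(U)=H^2_c(U)^*$ has a basis $\De_1,\dots,\De_4$, with $\De_1$ the unit square, on which the local monodromies $M_1,M_2,M_3$ around $x=0$, $y=0$, $x+y=1$ act as follows. The map $M_1$ fixes $\De_1$ and $\De_4$, and
\begin{align*}
M_1\De_2&=\mu_{12}^{-1}\De_2+\frac{\mu_1-1}{\mu_1(\mu_5-1)}\big((\mu_{45}-1)\De_1+(\mu_{345}-1)\De_4\big),\\
M_1\De_3&=\mu_{12}^{-1}\big(\De_3-(\mu_2-1)\De_1\big).
\end{align*}
The map $M_2$ is obtained by exchanging $(\mu_1,\mu_2,\De_3)$ with $(\mu_3,\mu_4,\De_4)$. For $z=\sum z_i\De_i$,
$$M_3z=z+\varphi(z)\De_2,\qquad\varphi(z)=(\mu_5-1)z_1+(\mu_{245}-1)z_2 .$$
The local monodromies around $y=1$ and $x=1$ have the eigenvalues $\mu_{145}$ and $\mu_{235}$, respectively.
\end{fact}

\begin{lemma}\label{lem:socle}
Every non-zero invariant subspace of $\Hl_2(U)$ contains $V^*$. In particular $V$ is irreducible. Moreover $\De_1\in V^*$.
\end{lemma}

\begin{proof}
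Let $S\neq0$ be invariant, and suppose first that $\varphi$ vanishes on $S$. If $z\in S$ has $z_2=0$, then $z_1=0$, and $\varphi(M_1z)=\varphi(M_2z)=0$ gives $z_3=z_4=0$. So $S$ is a line, spanned by a vector $z$ with
$$z_2=1,\qquad z_1=\frac{1-\mu_{245}}{\mu_5-1},\qquad M_1z=\mu_{12}^{-1}z,\qquad M_2z=\mu_{34}^{-1}z .$$
The coefficient of $\De_1$ in the last equation gives $z_4=(1-\mu_{2345})/(\mu_5-1)$. The coefficient of $\De_4$ in the one before it then gives
$$(1-\mu_{12})(1-\mu_{2345})=\mu_2(\mu_1-1)(\mu_{345}-1).$$
This says that $(\mu_2-1)(\mu_{12345}-1)=0$, a contradiction.

Hence $\De_2\in S$. Applying $M_1$ and $M_2$, we see that $S$ contains
$$(\mu_{45}-1)\De_1+(\mu_{345}-1)\De_4\quad\text{and}\quad(\mu_{25}-1)\De_1+(\mu_{125}-1)\De_3 .$$
The map $M_1-\mu_{12}^{-1}$ sends the second vector to $\mu_1^{-1}(\mu_1-1)(\mu_5-1)\De_1$. So $S$ contains the span of $\De_1$, $\De_2$, $(\mu_{125}-1)\De_3$, $(\mu_{345}-1)\De_4$, which has dimension $4-|R|$. Taking $S=V^*$ shows that this span is $V^*$.
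\end{proof}

\begin{lemma}\label{lem:generate}
An invariant subspace $S\subset\cH_I$ which maps onto $T$ is equal to $\cH_I$.
\end{lemma}

\begin{proof}
By the dual of Lemma \ref{lem:socle}, no proper invariant subspace of $H^2_c(U)$ maps onto $V$. The same then holds for its quotient $W_2$. This settles the case $I=R$.

By Lemma \ref{lem:socle} for $-\theta$ and Poincar\'e duality, every non-zero invariant subspace of $H^2(U)$ contains $V$. If $I\ne R$, the image of $S$ in $\cH_I/W_1$ therefore contains $V$, and so is all of $\cH_I/W_1$. Then $S\cap W_2$ maps onto $V$, so $W_2\subset S$ and $S=\cH_I$.
\end{proof}

\subsection{The local system of solutions}
From now on we take
$$I=\{i\in R\mid e_i\le0\}.$$
Since $\psi$ behaves like $t_i^{e_i-2}$ along $E_i$, the form $\omega$ is holomorphic on $U_I$. It defines a section of the bundle $\cH_I\otimes\mathcal O$.

\begin{proposition}\label{prop:period}
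Integration of $\omega$ is an isomorphism from $\cH_I^*=H_2(U_I,E_I)$ onto the space of solutions.
\end{proposition}

\begin{proof}
The first operator of Appell's system sends $\omega$ to
$$-ax\,d\big(t_1(1-t_1)\psi f^{-1}dt_2\big).$$
The $1$-form in parentheses is holomorphic on $U_I$ and pulls back to zero on $E_I$. The second operator is symmetric to the first. So the integrals are solutions, and it suffices to prove injectivity. By the dual of Lemma \ref{lem:generate}, it is enough to prove it on $T^*$.

Let $I=R$. Then $T^*=V^*$ is irreducible, and the integral over the regularized square $\De_1$ is
$$\Gamma(b)\Gamma(c-b)\Gamma(b')\Gamma(c'-b')\sum_{i,j\ge0}\frac{(a)_{i+j}(b)_i(b')_j}{\Gamma(c+i)\Gamma(c'+j)\,i!\,j!}\,x^iy^j\neq0 .$$

Let $I\neq R$. Then $T^*$ is spanned by tubes around the $E_i$ with $i\in R\setminus I$. For $i=1$ the tube is the product of a large circle in $t_1$ with the regularized segment $0\le t_2\le1$. Near $t_1=\infty$, the factors of $\psi$ which involve $t_1$ give a constant times
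$$x^{-a}\,t_1^{e_1-2}\Big(1-\frac1{t_1}\Big)^{c-b-1}\Big(1-\frac{1-t_2y}{xt_1}\Big)^{-a}.$$
As $e_1\ge1$, the residue is $x^{-a}$ times a polynomial in $(1-t_2y)/x$ with constant term $\pm\binom{c-b-1}{e_1-1}\neq0$. Also $B(b',c'-b')\ne0$, because $c'=-\theta_6-e_1\notin\Z$. So the integral over the tube is $x^{-a}$ times a non-zero rational function. For $i=2$ it is $y^{-a}$ times a non-zero rational function. Since $a\notin\Z$, these functions are linearly independent.
\end{proof}

\subsection{Hodge types}
Let $\theta$ be rational, for either system. The integrand defines a cyclic unramified covering of $U_R$ of degree $d$. Take the rational second cohomology of the inverse image of the pair $(U_I,E_I)$, and let $\cL$ be the part on which the covering group acts by primitive characters. It is a variation with an action of $\Q(\zeta_d)$.

The component $\cL_k$ is the group $\cH_I$ for the exponents $k\theta$, with the same sets $I\subset R$. In particular $\cL_1=\cH_I$, and Lemmas \ref{lem:socle} and \ref{lem:generate} apply to every $\cL_k$. We write $V_k$ and $N_{i,k}$ for its constituents. The terms of \eqref{eq:graded} are pure of weights $1,2,3$. For $E(3,6)$, conditions on the $\sigma_i$ below are void.

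\begin{lemma}\label{lem:types}
\begin{enumerate}
\item If $\sigma(k)\le2$, then $V_k^{0,2}=0$. If $\sigma(k)\ge4$, then $V_k^{2,0}=0$.
\item Let $\sigma(k)=3$. Then $V_k^{2,0}\ne0$ if and only if all $\sigma_i(k)>1$, and $V_k^{0,2}\neq0$ if and only if all $\sigma_i(k)<2$.
\item For $i\in R$, the type of $N_{i,k}$ is $(1,0)$ if $\sigma_i(k)=1$, and $(0,1)$ if $\sigma_i(k)=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $V_k^{2,0}$ consists of the holomorphic $2$-forms, in the given eigenspace, on a smooth compactification of the covering. These are the square integrable forms
$$G\,\prod_jl_j^{\fr{k\theta_j}-1}\,\Omega .$$
Integrability along the lines means that $G$ is a polynomial, necessarily of degree $3-\sigma(k)$. Integrability along $E_i$ means that $\mathrm{mult}_{P_i}G>1-\sigma_i(k)$. This gives the assertions on $V_k^{2,0}$. Those on $V_k^{0,2}$ follow by replacing $k$ by $-k$.

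In the same way, the three lines through $P_i$ give a holomorphic $1$-form on the compactified covering of $E_i$, in the given eigenspace, exactly when $\sigma_i(k)=1$. This proves (3).
\end{proof}

\section{Schwarz maps as Abel--Jacobi maps}

\subsection{The system $E_2$}

\begin{theorem}\label{th:E2}
Let $a,b,b',c,c'$ be complex numbers satisfying \eqref{eq:nonint}. The Schwarz map of $E_2(a,b,b',c,c')$ is of Abel--Jacobi type if and only if the parameters are rational and at least one of the following holds:
\begin{enumerate}
\item[(i)] $c-a$ and $c'-a$ are both integers $\le0$, or both integers $\ge1$;
\item[(ii)] for every $k\in(\Z/d\Z)^\times$ with $\sigma(k)=3$, at least one of $\sigma_1(k)$, $\sigma_2(k)$ lies outside the closed interval $[1,2]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the Schwarz map is of Abel--Jacobi type. By Lemma \ref{lem:RH} and Proposition \ref{prop:period}, $\cH_I$ is of curve type, so its local monodromies are quasi-unipotent. It has the same constituents as $H^2_c(U)$. By Fact \ref{fact:circuit}, the numbers $\mu_{12}$, $\mu_{34}$, $\mu_{245}$, $\mu_{145}$, $\mu_{235}$ are roots of unity. Then so are $\mu_1/\mu_2$ and $\mu_3/\mu_4$, and hence all the $\mu_j$.

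We may thus assume that $\theta$ is rational. Then $\omega$ is an algebraic section of a Gauss--Manin connection, which is regular singular. By Lemma \ref{lem:RH}, we must decide when $\cL_1$ is of curve type. We often omit $k$ from $\sigma$ and $\sigma_i$, and we use the identity
\begin{equation}\label{eq:sum}
\sigma_1+\sigma_2=\sigma+\fr{k\theta_6}-\fr{k\theta_5}.
\end{equation}
For $i\in R$, both $\sigma_i$ and $\sigma-\sigma_i$ lie in $\{1,2\}$. If $R=\{1,2\}$, then \eqref{eq:sum} gives $\sigma=\sigma_1+\sigma_2$. For $d=2$ neither (i) nor (ii) holds, so $d\ge3$ in the next two steps.

\smallskip
\emph{Condition {\rm(ii)} is sufficient.} Fix $k$. If $\sigma\le2$, then $V_k^{0,2}=0$ and $\sigma_i=1$ for $i\in R$. By Lemma \ref{lem:types}, the types of $\cL_k$ are among $(1,0)$, $(2,0)$, $(1,1)$, $(2,1)$, so they lie in $B_+$.

If $\sigma=3$ and, say, $\sigma_1<1$, then $V_k^{2,0}=0$ and $1\notin R$. By \eqref{eq:sum} we have $\sigma_2>1$, so $\sigma_2=2$ if $2\in R$. Hence the types of $\cL_k$ lie in $B_-$.

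The remaining cases are obtained by replacing $k$ by $-k$. So Proposition \ref{prop:test}(1) applies.

\smallskip
\emph{Condition {\rm(i)} is sufficient.} Here $R=\{1,2\}$, and $I$ is $R$ or $\emptyset$. If $I=R$, then $\cL$ embeds in the sum of its two quotients by $N_1$ and by $N_2$. If $I=\emptyset$, then $\cL$ is the sum of the two subvariations lying over $N_1(-1)$ and $N_2(-1)$. So it suffices to treat a variation whose constituents are $V$ and a single $N_i$ or $N_i(-1)$.

If $\sigma_i=1$, then either $\sigma=2$, or $\sigma=3$ and the other $\sigma_j$ equals $2$. In both cases $V_k^{0,2}=0$, and the types lie in $B_+$. If $\sigma_i=2$, they lie in $B_-$ by conjugation. Again Proposition \ref{prop:test}(1) applies.

\smallskip
\emph{Necessity.} Suppose that neither condition holds. Choose $k$ with $\sigma=3$ and $\sigma_1,\sigma_2\in[1,2]$. By Lemmas \ref{lem:socle} and \ref{lem:generate}, when $T$ is irreducible, any non-zero vector of $I^{p,q}(\cL_{k,x})$ with $p+q$ maximal generates $\cL_{k,x}$. Up to exchanging $P_1$ with $P_2$ and $k$ with $-k$, there are four cases, and $T$ is irreducible in each. Lemma \ref{lem:types} gives the following types.
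$$\begin{array}{c|c|c|c|c}
R&I&\sigma_1,\ \sigma_2&\text{a generator}&\text{another type in }\cL_k\\\hline
\emptyset&\emptyset&1<\sigma_1,\sigma_2<2&(2,0)&(0,2)\\
\{1\}&\{1\}&\sigma_1=1,\ 1<\sigma_2<2&(0,2)&(1,0)\\
\{1\}&\emptyset&\sigma_1=1,\ 1<\sigma_2<2&(2,1)&(0,2)\\
\{1,2\}&\{1\}&\sigma_1=1,\ \sigma_2=2&(1,2)&(1,0)
\end{array}$$
In every row the two types differ by $2$ in some coordinate. By Proposition \ref{prop:test}(2), $\cL_1$ is not of curve type.
\end{proof}

\begin{remark}
The systems of \cite{MSTY}, \cite{MT} and \cite{MOT} fall under (i) with $a=c=c'$, where sufficiency is already contained in \cite[Theorem 2.4]{MSTY}. The following examples lie outside that range, except for the first system in (4).
\begin{enumerate}
\item For rational $b,c$ with $b,c,c-b\notin\Z$, the system $E_2(b-c,b,b,c,b-c)$ has $\sigma\in\{2,4\}$ for all $k$. So its Schwarz map is of Abel--Jacobi type, although in general only $c'-a$ is an integer.
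\item The same holds for $E_2(b+b',b,b',2b,2b')$ with rational $b,b'$ and $b,b',b+b'\notin\Z$. This system is irreducible if also $b-b'\notin\Z$.
\item The reducible system $E_2(\frac23,\frac23,\frac13,\frac43,\frac23)$ has $\sigma(1)=3$, $\sigma_1(1)=\frac43$ and $\sigma_2(1)=2$. Its Schwarz map is not of Abel--Jacobi type.
\item The Schwarz map of $E_2(\frac12,\frac14,\frac34,\frac12,c')$ is of Abel--Jacobi type for $c'=\frac12$, but not for $c'=\frac32$.
\end{enumerate}
\end{remark}

\subsection{The system $E(3,6)$}

\begin{theorem}\label{th:E36}
Under \eqref{eq:nonint}, the Schwarz map of $E(3,6;\theta)$ is of Abel--Jacobi type if and only if $\theta$ is rational and $\sigma(k)\neq3$ for all $k\in(\Z/d\Z)^\times$.
\end{theorem}

\begin{proof}
Suppose that it is of Abel--Jacobi type. By Fact \ref{fact:36} and quasi-unipotence, $\theta_i+\theta_j+\theta_k$ is rational for every triple containing one of the two moving lines. So all differences $\theta_i-\theta_j$ are rational, and since $\sum\theta_j=3$, so is $\theta$.

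Let $\theta$ be rational. If $\sigma(k)$ is never $3$, then $d\geq3$, and the types of each $\cL_k$ lie in $B_+$ or in $B_-$ by Lemma \ref{lem:types}. If $\sigma(k)=3$ for some $k$, then the irreducible $\cL_k$ has both types $(2,0)$ and $(0,2)$. We conclude by Proposition \ref{prop:test} and Lemma \ref{lem:RH}.
\end{proof}

\subsection{Curves of genus $13$, $4$ and $2$}
For the exponents \eqref{eq:paired} the Schwarz map is explicit.

\begin{theorem}\label{th:explicit}
Let $\theta$ be as in \eqref{eq:paired}.
\begin{enumerate}
\item The Schwarz map of $E(3,6;\theta)$ is the period map
$$\int_{\gamma_1}\eta:\cdots:\int_{\gamma_6}\eta\ \in\P^5$$
of the curves $C$ of \S\ref{ss:net}, for suitable cycles $\gamma_i$.
\item The restriction to $X_3$ has rank $5$. For suitable cycles $\gamma_i$, its Schwarz map is
$$\int_{\gamma_1}\eta':\cdots:\int_{\gamma_4}\eta':\int_o^{p_0}\eta'+\int_o^{p_\infty}\eta'\ \in\P^4 ,$$
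that is, the $\eta'$-component of the Abel--Jacobi map of the divisor $p_0+p_\infty-2o$ on the curves $C'$ of \S\ref{ss:X3}.
\item For $\theta=(\frac43,\frac13,\dots,\frac13)$, the curves $C$ and $C'$ have genus $13$ and $4$. As $s_1\to0$, the map in {\rm(2)} degenerates to the universal Abel--Jacobi map of curves of genus $2$ of \cite[Theorem 4.1]{MSTY}.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{prop:X4}.

(2) The periods of $\eta'$ span the $4$-dimensional solution space of a Lauricella system with six non-integral exponents \cite{DM}. By Proposition \ref{prop:X3}, it remains to show that $\nu$ is not a linear combination of them. Each period is a combination of the integrals $\int_{s_1}^t\eta'$, where $t$ runs over the other five branch points.

Let $s_1\to0$ along a ray. Then $\eta'$ tends to
$$\eta_0=\prod_{i=2,3}(s-s_i)^{-\alpha_i}(s-\rho s_i)^{\alpha_i-1}\,ds .$$
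The integrals from $s_1$ to $0$ and to $\rho s_1$ are $O(s_1)$ by scaling, and the others converge. So $\nu$ tends to $\int_0^\infty\eta_0$, and the periods tend to combinations of the $\int_0^t\eta_0$ with $t\in\{s_2,s_3,\rho s_2,\rho s_3\}$.

The involution $\iota(s)=\rho s_2s_3/s$ exchanges $s_2$ with $\rho s_3$, $s_3$ with $\rho s_2$, and $0$ with $\infty$. Any pair of distinct points exchanged by $\iota$ can be moved to $0,\infty$ by a M\"obius transformation, and the four branch points are then again of the above form. So we may keep the branch points fixed, and regard $0$ as a free point $p$ and $\infty$ as $\iota(p)$. Up to a common factor, the limit functions are then spanned by the periods of $\eta_0$ and by
\begin{equation}\label{eq:limit}
\int_{s_2}^p\eta_0,\qquad\int_{s_2}^p\iota^*\eta_0 .
\end{equation}
The second of these occurs in the limit of $\nu$, but not in the limits of the periods. If $\nu$ were a combination of periods, differentiation in $p$ would show that $\iota^*\eta_0$ is a constant multiple of $\eta_0$. Their exponents at $s_2$ are $\alpha_3-1$ and $-\alpha_2$, which differ because $\alpha_1\neq1$. This proves (2).

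(3) For $\alpha_i=2/3$, the curve $C$ is a triple covering of the genus one curve $\widetilde Z$, totally ramified at $12$ points. The curve $C'$ is a triple covering of $\P^1$, totally ramified at $6$ points. The genera follow from Hurwitz's formula.

At $s_1=0$ the line $\ell_1$ passes also through $\ell_4\cap\ell_6$, so we are on the two-dimensional stratum of \cite{MSTY}. The form $\eta_0$ has exponent $-2/3$ at $s_2,s_3$ and $-1/3$ at $\rho s_2,\rho s_3$, and for $\iota^*\eta_0$ these exponents are exchanged. So the two forms are a basis of the holomorphic $1$-forms on a triple covering of $\P^1$ of genus $2$. They correspond to the forms $\omega_1,\omega_2$ of \cite[\S4.2]{MSTY}, and \eqref{eq:limit} is the Abel--Jacobi map of that curve.
\end{proof}

\begin{remark}
For $\alpha_i=2/3$, the covering $C\to Z$ is cyclic of degree $6$, and $\eta$ belongs to a character of order $6$. The corresponding eigenspace of $H^1(C,\C)$ has dimension $6$, which is minus the Euler number of $Z$ with six points removed. So the solutions of $E(3,6;\frac43,\frac13,\dots,\frac13)$ are periods of a six-dimensional Prym variety with multiplication by $\Z[\zeta_3]$.
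\end{remark}

\end{document}
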